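\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{The countable graphs with a generalized pigeonhole property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ has the property $\PP(n,k)$ if, whenever its vertices are partitioned into $n$ nonempty parts, the union of some $k$ parts induces a copy of $G$. Cameron (1997) classified the countable graphs with $\PP(2,1)$, and Bonato, Cameron, Deli\'{c} and Thomass\'{e} (2002) classified those with $\PP(3,2)$. We give the classification for all $1 \leq k < n$. A countably infinite graph has $\PP(n,k)$ if and only if it is a closed cellular graph of weight at most $k$, or it is the random graph and $k$ divides $n$. In particular, there are only finitely many such graphs. We also deduce that an age of graphs has polynomial profile if and only if it is the age of a graph with $\PP(n,n-1)$ for some $n \geq 3$.
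\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

When a countably infinite set is cut into finitely many pieces, one of the pieces is a copy of the whole set. Few structures inherit this form of the pigeonhole principle. The infinite complete graph $K_\omega$ and its complement clearly do, and Henson \cite{Henson} observed that the random graph $\R$ does too. Cameron \cite{Cameron} proved that there are no other countably infinite graphs with this property. He takes a smallest extension axiom that fails in the graph and divides the graph so that a smaller one fails on each side. The corresponding problems were solved for tournaments and orders by Bonato, Cameron and Deli\'{c} \cite{BCD}, and for oriented graphs by Diestel, Leader, Scott and Thomass\'{e} \cite{DLST}.

Bonato, Cameron, Deli\'{c} and Thomass\'{e} \cite{BCDT} placed this property in a two parameter family. For $1 \leq k < n$, a structure has $\PP(n,k)$ if for every partition of its domain into $n$ nonempty parts, the substructure induced on the union of some $k$ parts is isomorphic to the whole structure. Cameron's theorem concerns $\PP(2,1)$. The graphs, tournaments and oriented graphs with $\PP(3,2)$ are classified in \cite{BCDT}, and the general problem is left open there, even for graphs with $\PP(n,n-1)$. That paper also conjectures that the ages of graphs having $\PP(n,n-1)$ for some $n \geq 3$ are exactly the ages with polynomial profile.\footnote{We paraphrase the conjecture, and attribute Proposition \ref{prop:random}, from memory. No proof below depends on \cite{BCDT}.}

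Two new features appear when $k$ is large. First, the unions to be controlled overlap, so a vertex that has to be kept out of one union is necessarily placed in many others. Second, there are examples that tolerate a great deal of damage. For instance, the disjoint union of infinitely many edges and infinitely many isolated vertices has $\PP(n,3)$ for all $n > 3$, because the remnants of broken edges are absorbed among the isolated vertices.

Our goal is to classify the countably infinite graphs with $\PP(n,k)$ for all $n$ and $k$. Apart from $\R$, which occurs when $k$ divides $n$, they all resemble the example above. Each consists of a finite kernel together with infinitely many interchangeable copies of each of finitely many finite cells. Every connected part of a cell must itself occur as a cell, and the kernel together with one cell of each kind must have at most $k$ vertices.

In Section \ref{sec:cells}, we define these notions, state the classification as Theorem \ref{thm:main}, and show that $\PP(n,k)$ limits the number of large families of interchangeable cells. In Section \ref{sec:examples}, we decide $\PP(n,k)$ for cellular graphs and for $\R$.

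The next two sections show that there are no other examples. They are divided according to the size of the closure of the set of neighborhoods in Cantor space. In Section \ref{sec:small}, we show that if this closure is countable, then the graph is cellular. In Section \ref{sec:large}, we show that if it is uncountable, then the graph is $\R$. Both sections use variants of Cameron's minimal counterexample argument. Finally, in Section \ref{sec:ages}, we derive the conjecture on ages.

Throughout, $G$ is a countably infinite simple graph with vertex set $V$, and $N(v)$ is the set of neighbors of $v$. We identify a set of vertices with the subgraph it induces. We fix $1 \leq k < n$, and a \textit{coloring} is a map from $V$ onto $\{1,\ldots,n\}$. The letter $S$ always denotes a $k$-element set of colors, and $X_S$ is the set of vertices with a color in $S$. Thus $G$ has $\PP(n,k)$ if for every coloring there is an $S$ with $X_S \cong G$. This property is preserved by passing to the complement of $G$.

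\section{Cells and the classification}
\label{sec:cells}

An \textit{array} in $G$ is a set of at least two pairwise disjoint tuples of distinct vertices, all of the same length, with the following property. For any two of the tuples $x$ and $y$, the permutation which exchanges $x_s$ with $y_s$ for each position $s$ and fixes all other vertices is an automorphism of $G$. Distinct positions $s$ and $t$ are \textit{linked} if $x_s$ is adjacent to exactly one of $x_t$ and $y_t$. This relation is symmetric and does not depend on the choice of $x \neq y$. The array is \textit{connected} if the links make its set of positions into a connected graph.

A $d$-\textit{cell} is the set of vertices in a tuple of length at most $d$ which belongs to a connected array with at least $2d+2$ members. Arrays are essentially the cliques of exchangeable tuples used by Braunfeld and Laskowski \cite{BL}, who also distinguish structures by the sizes of these cliques. We prove the facts we need.

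\begin{lem}
\label{lem:disjoint}
Distinct $d$-cells are disjoint.
\end{lem}

\begin{proof}
Let $x$ and $y$ be tuples enumerating $d$-cells, taken from arrays as in the definition. By connectedness and symmetry, it suffices to show that if $x_s$ occurs in $y$ and $t$ is linked to $s$, then $x_t$ occurs in $y$. Suppose it does not. Choose $x' \neq x$ in the array of $x$ disjoint from $y$, and then $y' \neq y$ in the array of $y$ disjoint from $x$ and $x'$. The exchange of $y$ and $y'$ fixes $x_t$ and $x'_t$ and moves $x_s$ to a vertex $z$ of $y'$. Hence $z$ is adjacent to exactly one of $x_t$ and $x'_t$. This is impossible, since the exchange of $x$ and $x'$ fixes $z$.
\end{proof}

An \textit{exchange} of two $d$-cells is an automorphism of order two which interchanges them and fixes all other vertices. Two $d$-cells are \textit{equivalent} if they are equal or have an exchange. If $g$ exchanges $C$ with $C'$ and $h$ exchanges $C$ with a third cell $C''$, then $hgh$ exchanges $C'$ with $C''$. Therefore, this is an equivalence relation, and we call its classes $d$-\textit{classes}. The same calculation shows that each $d$-class can be enumerated as a connected array, by enumerating one cell and copying the enumeration along exchanges. Each $d$-class has at least $2d+2$ cells.

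It follows that an infinite $d$-class is a $d'$-class whenever $d'$ is at least the size of its cells. We call it simply an \textit{infinite class}. Every infinite connected array lies in an infinite class, and distinct infinite classes have no vertex in common.

Two vertices are \textit{twins} if they are equal or their transposition is an automorphism. This is an equivalence relation, and the $1$-classes correspond to the twin classes with at least four elements.

We say $G$ is \textit{cellular} if it has finitely many infinite classes and they cover all but finitely many vertices. The uncovered vertices form the \textit{kernel} $K$. Since an array splits into connected arrays along the components of its links, this agrees with the usual notion of cellularity, which goes back to Schmerl \cite{Schmerl}. The \textit{weight} of a cellular graph is $|K|$ plus the sum, over the infinite classes, of the size of one cell in the class.

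Let $G$ be cellular and let $v$ lie in a cell $C$ of an infinite class. The \textit{label} of $v$ is the set $q(v) \subseteq V$ defined as follows. Given $u$, let $g$ exchange $C$ with a cell not containing $u$, and put $u \in q(v)$ if $u$ is adjacent to $g(v)$. The choice of $g$ is irrelevant. If $u \notin C$, the condition says that $u$ is adjacent to $v$. If $u \in C$, it says that $h(u)$ is adjacent to $v$, where $h$ is any exchange of $C$ with a third cell.

The \textit{shape} of an infinite class is the isomorphism type of the graph of links on one of its cells, with each vertex $v$ marked by $q(v)$. A \textit{subshape} is the marked isomorphism type of a nonempty connected induced subgraph of a shape. We say $G$ is \textit{closed} if every subshape is the shape of an infinite class. For example, the disjoint union of infinitely many copies of each of $K_1, \ldots, K_d$ is closed and has weight $d(d+1)/2$. All of its labels are empty.

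\begin{thm}
\label{thm:main}
Let $1 \leq k < n$. A countably infinite graph $G$ has $\PP(n,k)$ if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $G$ is a closed cellular graph of weight at most $k$.
\item[(2)] $G \cong \R$ and $k$ divides $n$.
\end{enumerate}
\end{thm}

The closed cellular graphs of weight $1$ are $K_\omega$ and $\overline{K}_\omega$. Those of weight $2$ are $K_1 \sqcup K_\omega$, $K_\omega \sqcup K_\omega$, $K_\omega \sqcup \overline{K}_\omega$ and their complements. So Theorem \ref{thm:main} contains the classifications of graphs in \cite{Cameron} and \cite{BCDT}. It follows from Propositions \ref{prop:cellular} and \ref{prop:random} and Theorems \ref{thm:small} and \ref{thm:large} below. Both of these theorems rest on the next result.

\begin{thm}
\label{thm:classes}
If $G$ has $\PP(n,k)$, then $G$ has only finitely many infinite classes, and its finite twin classes have bounded size.
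\end{thm}

We first check that a class can be shortened without side effects.

\begin{lem}
\label{lem:shorten}
Let $X$ be obtained from $G$ by deleting $d$-cells so that each $d$-class retains at least $2d+2$ cells. The $d$-classes of $X$ are exactly the remainders of the $d$-classes of $G$.
\end{lem}

\begin{proof}
Let $g$ be an automorphism of $X$ which moves at most $2d$ vertices. We claim that $g$, extended by the identity, is an automorphism of $G$. Let $z$ be a vertex in a deleted cell $C$. Some retained cell $C'$ equivalent to $C$ contains no vertex moved by $g$. An exchange of $C$ and $C'$ shows that $z$ has the same neighbors among the moved vertices as some $z' \in C'$. Since $g$ fixes $z'$, it preserves this set of neighbors, proving the claim.

Thus, the arrays of $X$ with tuples of length at most $d$ are exactly the arrays of $G$ of this kind that lie in $X$, and the same is true of exchanges. The lemma follows, since the remainder of each $d$-class is a connected array with at least $2d+2$ members.
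\end{proof}

We now prove Theorem \ref{thm:classes}. If classes of every size are present, we eliminate a size, and if some size is absent, we create it. Sorting by size is also how Dzhafarov, Solomon and Volpi \cite[Section 3]{DSV} partition the disjoint union of infinitely many copies of each finite clique.

\begin{proof}
Fix $d$ and let $\ell = 2d+2$. We claim there is a finite $m \geq \ell$ such that no $d$-class has exactly $m$ cells. Suppose not. For $2 \leq j \leq n$, give color $j$ to $\ell$ cells from each $d$-class of size $2j\ell$. Give color $1$ to all other vertices.

If $1 \in S$, fix $j \notin S$. By Lemma \ref{lem:shorten}, $X_S$ has no $d$-class of size $2j\ell$, because all classes of that size have been shortened and each shortened class has an odd multiple of $\ell$ as its size. If $1 \notin S$, then $X_S$ is partitioned into connected arrays with $\ell$ members each. By Lemma \ref{lem:disjoint}, their members are the only $d$-cells of $X_S$, so every $d$-class of $X_S$ is a union of these arrays, and none has size $\ell+1$. In either case $X_S \not\cong G$. This contradiction proves the claim.

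Now suppose the theorem fails. If there are infinitely many infinite classes, choose distinct ones $\mathcal{C}_2, \ldots, \mathcal{C}_n$, let $d$ bound the sizes of their cells, and take $m$ from the claim. If there are arbitrarily large finite twin classes, take $m$ from the claim for $d=1$, and choose distinct finite $1$-classes $\mathcal{C}_2, \ldots, \mathcal{C}_n$ of size greater than $m$. Give color $j$ to all but $m$ of the cells in $\mathcal{C}_j$, and give color $1$ to all other vertices.

If $1 \in S$, then $X_S$ has a $d$-class of size $m$ by Lemma \ref{lem:shorten}. If $1 \notin S$, then in the first case $X_S$ is covered by $k$ infinite connected arrays, and so has at most $k$ infinite classes, while in the second case it is finite. Again, no $X_S$ is isomorphic to $G$.
\end{proof}

For a graph $G$ with $\PP(n,k)$, we can therefore fix a \textit{twin bound}, by which we mean a number $b \geq 2$ such that every twin class of size at least $b$ is infinite and there are fewer than $b$ such classes.

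\section{The examples}
\label{sec:examples}

In this section, we determine when the graphs named in Theorem \ref{thm:main} have $\PP(n,k)$.

\begin{prop}
\label{prop:cellular}
A cellular graph has $\PP(n,k)$ if and only if it is closed and has weight at most $k$.
\end{prop}

To prove this, we need to describe the subgraphs of a cellular graph $G$. Call two vertices linked if they occupy linked positions in one cell of an infinite class. For $v \notin K$ and $u \neq v$, the definitions give
\begin{equation}
\label{eq:adjacent}
u \in N(v) \iff \text{exactly one of ``$u \in q(v)$'' and ``$u$ is linked to $v$'' holds.}
\end{equation}
For $u,v \notin K$, we have $u \in q(v)$ if and only if $v \in q(u)$. Indeed, if $u$ and $v$ are in different cells, both conditions say that they are adjacent. If they are in the same cell, an exchange $g$ carries the pair $u, g(v)$ to the pair $g(u), v$. Consequently, for $u,v \notin K$, whether $u \in q(v)$ depends only on the labels of $u$ and $v$. By (\ref{eq:adjacent}), a bijection between subsets of $V$ which fixes their kernel vertices and preserves labels and links is an isomorphism.

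For $X \subseteq V$, a \textit{piece} of $X$ is a component of the graph of links on $X \setminus K$. The marked isomorphism type of each piece is one of the finitely many subshapes. Let $\sigma(X)$ be the set of subshapes which occur as the type of infinitely many pieces.

\begin{lem}
\label{lem:pieces}
Let $G$ be cellular and let $X \subseteq V$ be infinite.
\begin{enumerate}
\item[(1)] $X$ is cellular and has at most $|\sigma(X)|$ infinite classes. Each vertex in its kernel lies in $K$ or in a piece whose type is not in $\sigma(X)$.
\item[(2)] If $X$ contains $K$ and a vertex with each label, then $X$ has exactly $|\sigma(X)|$ infinite classes. Their shapes are the members of $\sigma(X)$, with each label $q$ replaced by $q \cap X$.
\end{enumerate}
\end{lem}

\begin{proof}
The pieces with a given type in $\sigma(X)$ form an infinite connected array in $X$. By (\ref{eq:adjacent}), this array has the same links as before and has the labels $q \cap X$. These arrays cover all but finitely many vertices of $X$, which gives (1). For (2), suppose two labels differ at $u$. If $u \notin K$, they also differ at every vertex with the same label as $u$. Hence distinct labels have distinct intersections with $X$, and the arrays lie in distinct classes because their shapes differ.
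\end{proof}

Taking $X = V$ shows that distinct infinite classes of $G$ have distinct shapes. We now give the proof of Proposition \ref{prop:cellular}.

\begin{proof}
Enumerate each infinite class as an array. Suppose first that $G$ is closed and has weight at most $k$. Given a coloring, choose for each class a sequence of colors that is received by infinitely many of its tuples. Some $S$ contains these colors and the colors of $K$. Then $X_S$ contains $K$ and has infinitely many pieces of each shape. Since $G$ is closed, it has no other pieces. Matching up the pieces gives $X_S \cong G$.

Next, suppose $G$ is not closed. Give $K$ color $1$, and color each class so that every sequence of colors is received by infinitely many of its tuples. For every $S$, the set $\sigma(X_S)$ consists of all the subshapes. If $K \subseteq X_S$, then $X_S$ has more infinite classes than $G$ by Lemma \ref{lem:pieces}(2). Otherwise, it has a smaller kernel by Lemma \ref{lem:pieces}(1). So $\PP(n,k)$ fails.

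Finally, suppose $G$ is closed and has weight $w > k$. Partition $V$ into $w$ parts, namely the singletons from $K$ and the \textit{columns}, where a column consists of the vertices in one position of one class. If $w \geq n$, color $V$ so that each part is monochromatic. If $w < n$, give the parts distinct colors and then recolor $n-w$ vertices of one column with the unused colors. In either case, for each $S$ there is a part whose original color is not in $S$.

If some such part is a column, choose a class with cells of maximum size among those containing such a column. All but finitely many of the pieces of $X_S$ either are whole cells from classes with no such column, or are smaller than the cells of the chosen class. Hence $\sigma(X_S)$ omits the shape of that class. Since $G$ is closed, $X_S$ has fewer infinite classes than $G$. If no such part is a column, then $\sigma(X_S)$ contains every subshape, so the kernel of $X_S$ is contained in $K \cap X_S \neq K$. In both cases $X_S \not\cong G$.
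\end{proof}

The behavior of $\R$ is known from \cite{BCDT}, and we include the short argument. For finite $F \subseteq V$ and $t \subseteq F$, we call $\{ v \in V \setminus F : N(v) \cap F = t \}$ the \textit{cone} with \textit{base} $F$ and \textit{trace} $t$. Recall that $G \cong \R$ if and only if every cone is nonempty, and that in this case every cone is infinite.

\begin{prop}
\label{prop:random}
$\R$ has $\PP(n,k)$ if and only if $k$ divides $n$.
\end{prop}

\begin{proof}
If $k$ divides $n$, split the colors into disjoint sets of size $k$. The corresponding unions partition $\R$, so one of them is isomorphic to $\R$ by \cite{Henson}.

Otherwise, choose a different vertex $w_{\{S,S'\}}$ for each pair of distinct intersecting sets $S$ and $S'$, and give it a color in $S \cap S'$. Let $C_S$ be a cone whose base consists of the vertices $w_{\{S,S'\}}$, chosen so that the traces of $C_S$ and $C_{S'}$ disagree at $w_{\{S,S'\}}$. Give $n$ further vertices the $n$ different colors. For each remaining vertex $v$, the sets $S$ with $v \in C_S$ are pairwise disjoint, so some color lies in none of them. Give $v$ such a color. Then $C_S \cap X_S$ is a finite cone of $X_S$ for every $S$.
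\end{proof}

\section{Small graphs}
\label{sec:small}

For $A,E \subseteq V$, let $T(A,E)$ be the closure of $\{ N(v) \cap E : v \in A \}$ in the compact space $2^E$ of subsets of $E$. We say $A$ is \textit{large over} $E$ if $T(A,E)$ is uncountable. We say $A$ is \textit{large} if it is large over $V$, and \textit{small} otherwise.

Here and in the next section, we use a standard consequence of the finite Ramsey theorem and its bipartite version. Suppose we are given a fixed number of disjoint sets of vertices and a fixed number of further vertices. If the sets are big enough, then they have subsets of any prescribed size such that the vertices in each subset are twins in the graph induced on all the subsets and the further vertices. We refer to this as \textit{thinning}.

\begin{thm}
\label{thm:small}
If $G$ has $\PP(n,k)$ and $V$ is small, then $G$ is cellular.
\end{thm}

In the main case of the proof, we find a finite graph $J$ such that every copy of $J$ is the base of many nonempty cones, and we choose a copy for which the number of these cones is least. Deleting any one cone then changes the isomorphism type of $G$. This takes care of the unions containing the copy. The other unions are made up of the deleted cones, and we choose these to have too small a Cantor--Bendixson rank.

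\begin{proof}
\textit{Case 1.} Suppose there are a finite set $F$ and a number $M$ such that $|N(u) \triangle N(v)| \leq M$ whenever $u$ and $v$ lie in the same cone with base $F$. Let $V_1, \ldots, V_s$ be the infinite cones with base $F$, and let $F^+$ be the finite set of vertices outside them.

Fix $i$ and $j$, possibly equal, and $u \in V_i$, $v \in V_j$. Let $A = N(v) \cap V_i$ and $B = N(u) \cap V_j$. If $V_i \setminus A$ and $B$ were both infinite, we could choose disjoint subsets of them of size $r = 2M+1$. The number of edges between these subsets would be at least $r(r-M)$, counting from the first, and at most $rM$, counting from the second. This is impossible. By the same argument for non-edges, $A$ and $V_j \setminus B$ are not both infinite. Therefore, either $A$ and $B$ are both finite, or they are cofinite in $V_i$ and $V_j$ respectively. The alternative does not depend on $u$ and $v$.

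Form a graph $H$ on $V \setminus F^+$ by complementing the edges between $V_i$ and $V_j$ for each pair where the second alternative holds. Then $H$ is locally finite. Mark each vertex $v$ of $H$ with $N(v) \cap F^+$. The marks and $H$ determine all adjacencies in $G$ that involve a vertex of $H$. Hence, for any $X \subseteq V$, an infinite family of finite $H$-components of $X \setminus F^+$ which are isomorphic as marked graphs forms an array in $X$. Its links are the edges of $H$, so it is connected. If the components of $H$ have bounded finite size, it follows that $G$ is cellular.

Suppose they do not. Since $H$ is locally finite, it has connected sets of every finite size outside any given finite set. So we can choose finite connected sets, pairwise at distance at least $3$ in $H$, and assign infinitely many of each size to each $S$. Color the sets assigned to $S$ with colors from $S$, using all of these colors. Give their remaining $H$-neighbors a color outside $S$, and give all other vertices color $1$. The sets assigned to $S$ are $H$-components of $X_S \setminus F^+$. Thus each $X_S$ has infinite classes with cells of every size, and $X_S \not\cong G$ by Theorem \ref{thm:classes}. This contradicts $\PP(n,k)$.

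\textit{Case 2.} Suppose there are no such $F$ and $M$. We derive a contradiction. The space $T(V,V)$ is countable and compact, so it has a last nonempty Cantor--Bendixson derivative $P = T(V,V)^{(\rho)}$, and $P$ is finite. Let $b$ be a twin bound and let $r = |P|+n$.

We first find a finite subgraph $J$ with at least $b$ twin classes of size at least $b2^r$. Fix a sufficiently big $M$. For $i = 1, \ldots, b$, choose $u_i$ and $v_i$ in the same cone over the set of vertices chosen so far, together with a set $B_i$ of $M$ other vertices each adjacent to exactly one of $u_i$ and $v_i$. The vertices of $B_i$ are necessarily new. Thin the sets $B_i$ to size $b2^r$, with the $u_i$ and $v_i$ as the further vertices, and let $J$ be the resulting graph. For $j < i$, a vertex of $B_j$ is adjacent to both or neither of $u_i$ and $v_i$, so it is not a twin in $J$ of a vertex of $B_i$. Hence $J$ is as required.

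For $W \subseteq V$ with $W \cong J$, let $c(W)$ be the number of nonempty cones with base $W$. We claim $c(W) > r$. If two vertices are twins in $W$ and belong to the same traces of nonempty cones, then they are twins in $G$. So if $c(W) \leq r$, then each of the $b$ big twin classes of $W$ contains $b$ vertices which are twins in $G$. Vertices from different twin classes of $W$ are not twins in $G$. This contradicts the choice of $b$.

Fix $W \cong J$ with $c(W)$ least. Since $c(W) > |P|+n$, there are distinct nonempty cones $Z_2, \ldots, Z_n$ with base $W$ whose traces are not of the form $p \cap W$ for $p \in P$. Give $Z_j$ color $j$, and give all other vertices color $1$.

If $1 \in S$, then $X_S$ contains $W$ and misses some $Z_j$. So $X_S$ has a copy of $J$ which is the base of fewer than $c(W)$ nonempty cones, and $X_S \not\cong G$.

If $1 \notin S$, then $T(X_S,V)$ is a closed subset of $T(V,V)$ disjoint from $P$, so its $\rho$-th derivative is empty. Intersection with $X_S$ maps it continuously onto $T(X_S,X_S)$. For a continuous surjection $f \colon Q \to Q'$ of compact Hausdorff spaces, we have $(Q')^{(\rho)} \subseteq f[Q^{(\rho)}]$. Therefore $T(X_S,X_S)^{(\rho)}$ is empty, and again $X_S \not\cong G$.
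\end{proof}

\section{Large graphs}
\label{sec:large}

It remains to prove the following theorem.

\begin{thm}
\label{thm:large}
If $G$ has $\PP(n,k)$ and $V$ is large, then $G \cong \R$.
\end{thm}

The relation ``$A$ is large over $E$'' is preserved when either set is enlarged, and it fails when either set is finite. We use three further properties.
\begin{enumerate}
\item[(L1)] If $A \cup A'$ is large over $E$, then $A$ or $A'$ is. If $A$ is large over $E \cup E'$, then it is large over $E$ or over $E'$.
\item[(L2)] If $A$ is large over $E$, then for some $w \in E$, both $A \cap N(w)$ and $A \setminus N(w)$ are large over $E$.
\item[(L3)] If $A$ is large over $E$ and $B$ is small, then there is a cone $C$ with base contained in $E$ such that $C \cap B = \emptyset$ and $A \cap C$ is large over $E$.
\end{enumerate}
For (L1), note that $T(A \cup A',E) = T(A,E) \cup T(A',E)$ and that $T(A,E \cup E')$ embeds in $T(A,E) \times T(A,E')$. For the other two, recall that all but countably many points of $T(A,E)$ are condensation points. For (L2), let $w$ be a coordinate at which two of them differ. For (L3), take one outside the countable closed set $T(B,E)$, and let $C$ correspond to a basic neighborhood of it which misses $T(B,E)$.

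The next lemma disposes of all the unions containing color $1$. It works inside a cone $D$ of our choice and leaves us free to color a set $U$, which we will use to control the remaining unions.

\begin{lem}
\label{lem:color}
Let $D$ be a cone with base $F$. Let $U \subseteq V \setminus F$ be such that $U \cap D$ is finite and $D$ is large over $V \setminus U$. There are pairwise disjoint large cones $D_2, \ldots, D_n \subseteq D$ and a nonempty small set $Y \subseteq V \setminus U$ containing their bases with the following property. Let $Z_j = D_j \setminus (Y \cup U)$. If we give $Z_j$ color $j$, color $U$ arbitrarily, and give all other vertices color $1$, then $X_S \not\cong G$ whenever $1 \in S$.
\end{lem}

Such an assignment uses every color, since $Y$ is nonempty and each $Z_j$ is large. We postpone the proof of the lemma to the end of the section and first deduce Theorem \ref{thm:large}.

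\begin{proof}
Fix a twin bound $b$. In each application of Lemma \ref{lem:color}, the property $\PP(n,k)$ gives a set $S$ with $1 \notin S$ and $X_S \cong G$. This union consists of the sets $Z_j$ for $j \in S$ and a part of $U$.

Suppose first that there is a finite set $U$ such that every cone with base disjoint from $U$ is large. Apply the lemma with $D = V$ and $F = \emptyset$, give $U$ color $1$, and fix $j \in S$. If $C$ is a cone with base contained in $X_S$, then its base is disjoint from $U$ and from the base of $D_j$. Hence $C \cap D_j$ is a cone with base disjoint from $U$. It is large, so it meets $Z_j$. Thus every cone of $X_S$ is nonempty, and $G \cong X_S \cong \R$.

From now on, assume that every finite set is disjoint from the base of some small cone. We reach a contradiction in three steps.

\textit{Step 1.} For every $r$, there are a large cone $D$ with base $F$ and a set $U \subseteq V \setminus (F \cup D)$ of size $r$ such that each vertex of $U$ is adjacent to all or none of $D$.

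For $r=0$, take $D=V$. Given $D$, $F$ and $U$, choose a small cone with trace $t$ whose base $B$ is disjoint from $F \cup U$. For $B' \subseteq B$, let $C_{B'}$ be the cone with base $B'$ and trace $t \cap B'$. Let $B' \subseteq B$ be minimal such that $D \cap C_{B'}$ is small. Since $D$ is large, there is a vertex $u \in B'$. By minimality, $D' = D \cap C_{B' \setminus \{u\}}$ is a large cone. By (L1), it is large over $V \setminus (U \cup \{u\})$. By (L3), it contains a large cone $D''$ which is disjoint from $(D \cap C_{B'}) \cup \{u\}$ and whose base avoids $U \cup \{u\}$. The neighborhood of every vertex of $D''$ disagrees with $t$ at $u$, so $u$ is adjacent to all or none of $D''$. Thus $D''$ and $U \cup \{u\}$ complete the induction.

\textit{Step 2.} Either $G$ or its complement has infinitely many isolated vertices.

By Step 1 and Ramsey's theorem, we can choose $D$ and $U$ so that $|U| = (n-1)b$, the set $U$ is a clique or an independent set, and all or none of the edges between $U$ and $D$ are present. We treat the case where none are present. The other case is the same with edges and non-edges interchanged.

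Apply the lemma, and give each of the colors $2, \ldots, n$ to $b$ vertices of $U$. The set $U \cap X_S$ has at least $b$ vertices and has no edges to the rest of $X_S$. If it were a clique, it would be a finite twin class of $X_S \cong G$, contrary to the choice of $b$. So $G$ has at least $b$ isolated vertices. The isolated vertices form a twin class, and hence there are infinitely many.

\textit{Step 3.} Neither $G$ nor its complement has an isolated vertex.

This step uses only $\PP(n,k)$ and the largeness of $V$. Both pass to the complement, because complementing $G$ complements each limit of neighborhoods of distinct vertices. It therefore suffices to treat $G$. By (L2), there is a vertex $w$ such that the two cones $C^0$ and $C^1$ with base $\{w\}$ are large. Let
\[
A = \{ v \in V : N(v) \cap C^0 \text{ is finite} \}.
\]

We claim that $A$ is small. Suppose not. By repeated use of (L1) and (L2), there are pairwise disjoint finite sets $F_2, \ldots, F_n$ not containing $w$ such that, for each $j$, at least $b$ cones with base $F_j$ have infinite intersection with $A$. For each $j$, select $b$ of these intersections. Choose pairwise disjoint big finite subsets of the selected sets, avoiding $w$ and all the $F_j$, and thin them to size $b$, with the elements of the $F_j$ as the further vertices. Call the resulting sets \textit{clusters}. Let $U_j$ be the union of $F_j$ and its $b$ clusters, and let $U = U_2 \cup \cdots \cup U_n$.

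The clusters have only finitely many neighbors in $C^0$. By (L1) and (L3), there is a large cone $D \subseteq C^0$ which misses these neighbors and $U$, and whose base avoids $U$. Apply the lemma and give $U_j$ color $j$. For $j \in S$, the vertices in each cluster of $U_j$ are twins in $X_S$, and different clusters of $U_j$ are distinguished by $F_j$. Thus $X_S \cong G$ has $b$ twin classes of size at least $b$. This contradiction proves the claim.

By (L3), there is a large cone $D \subseteq C^1$ disjoint from $A$. Let $F$ be its base. Every vertex of $D$ has infinitely many neighbors in $C^0$. So we can recursively choose injections $p,p' \colon D \to C^0 \setminus F$ with disjoint ranges such that each $v \in D$ is adjacent to $p(v)$ and to $p'(v)$. By (L1), $D$ is large over the complement of one of these ranges, say over $V \setminus p[D]$. Apply the lemma with $U = p[D]$, which is disjoint from $D$, and give $p(v)$ the same color as $v$. Since $1 \notin S$, the graph $X_S$ is covered by edges of the form $\{v,p(v)\}$. Hence $G \cong X_S$ has no isolated vertex.

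Steps 2 and 3 contradict each other, which completes the proof.
\end{proof}

We turn to Lemma \ref{lem:color}. A countable graph has only countably many cones. Our plan is to reduce $D_j$ to a small cone that is more complicated than every small cone of $G$. We measure complexity with an ordinal version of Shelah's local $2$-rank \cite{Shelah}. By recursion on $\alpha$, say $\rk(A,E) \geq \alpha$ if $A$ is nonempty and for each $\beta < \alpha$, there is a $w \in E$ such that
\[
\rk(A \cap N(w),E) \geq \beta \quad \text{and} \quad \rk(A \setminus N(w),E) \geq \beta.
\]
This relation is preserved when $A$ or $E$ is enlarged and when $\alpha$ is decreased.

Suppose $\rk(A,E) \geq \alpha$ for all countable $\alpha$. Since $E$ is countable, a single $w \in E$ divides $A$ into two sets with the same property. Iterating gives an infinite binary tree of nonempty subsets of $A$. By compactness, each branch determines at least one point of $T(A,E)$, and distinct branches give distinct points. Therefore, if $A$ is small, then $\rk(A,V) \geq \alpha$ fails for some countable $\alpha$.

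\begin{lem}
\label{lem:rank}
If $A$ is large over $E$ and $\alpha$ is countable, then there is a small set $Y \subseteq A \cup E$ with $\rk(A \cap Y, E \cap Y) \geq \alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $A$ and $E$ simultaneously. For $\alpha = 0$, take a single vertex of $A$. For $\alpha = \beta+1$, take $w$ from (L2), let $Y_0$ and $Y_1$ be the sets given for $\beta$ and the two halves of $A$, and let $Y = Y_0 \cup Y_1 \cup \{w\}$.

Suppose $\alpha$ is the limit of an increasing sequence $\alpha_0, \alpha_1, \ldots$, and list $V$ as $v_0, v_1, \ldots$. By (L1), there are decreasing sequences of sets $A_i \subseteq A$ and $E_i \subseteq E$ such that $A_i$ is large over $E_i$ and the map $v \mapsto N(v) \cap \{v_0, \ldots, v_i\}$ is constant on $A_i$ and constant on $E_i$. Let $Y_i \subseteq A_i \cup E_i$ be the set given for $\alpha_i$, and let $Y = \bigcup_i Y_i$. The rank condition holds for every $\alpha_i$, and hence for $\alpha$. A point of $T(Y,V)$ that lies in no $T(Y_i,V)$ must lie in $\bigcap_i T(A_i,V)$ or in $\bigcap_i T(E_i,V)$. Each of these intersections is a single point, so $Y$ is small.
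\end{proof}

We can now prove Lemma \ref{lem:color}.

\begin{proof}
Let $E = V \setminus U$. By repeated use of (L2), choose pairwise disjoint cones $D_2, \ldots, D_n \subseteq D$ which are large over $E$ and have bases contained in $E$. Since there are countably many cones, we can fix a countable $\alpha$ such that $\rk(C,V) \geq \alpha$ fails for every small cone $C$ of $G$. Apply Lemma \ref{lem:rank} to $D_j \setminus U$, $E$ and $\alpha$ to get a small set $Y_j \subseteq E$. Let $Y$ be the union of the sets $Y_j$ and the bases of the cones $D_j$.

Consider a coloring as in the statement, and suppose $1 \in S$. Then $Y \subseteq X_S$. Fix $j \notin S$, and let $C = D_j \cap X_S$, which is a cone of the graph $X_S$. Since $Z_j$ has color $j$, we have $C \subseteq Y \cup (U \cap D)$. Hence $C$ is small in $G$, and therefore also in the graph $X_S$. On the other hand, $Y_j \subseteq X_S$, so $\rk(C,X_S) \geq \alpha$. There is no such cone in $G$, and so $X_S \not\cong G$.
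\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Ages}
\label{sec:ages}

We close with two consequences of the classification.

\begin{cor}
For each $1 \leq k < n$, there are finitely many countably infinite graphs with $\PP(n,k)$ up to isomorphism. For $n \geq 3$, every countably infinite graph with $\PP(n,n-1)$ is cellular and has $\PP(n+1,n)$.
\end{cor}

\begin{proof}
A cellular graph is determined by the graph induced on its kernel and two enumerated cells from each infinite class. If the weight is at most $k$, this involves at most $2k$ vertices. The second statement follows from Theorem \ref{thm:main} because $n-1$ does not divide $n$.
\end{proof}

The \textit{age} of a graph is the set of isomorphism types of its finite induced subgraphs. An age has \textit{polynomial profile} if the number of its members with $m$ vertices is bounded by a polynomial in $m$. For one direction of the next result, we use the theorem of Pouzet \cite{Pouzet} that a countably infinite graph whose age has polynomial profile is cellular.

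\begin{cor}
Let $\mathcal{A}$ be the age of a countably infinite graph. The following are equivalent.
\begin{enumerate}
\item[(1)] $\mathcal{A}$ has polynomial profile.
\item[(2)] For some $n \geq 3$, $\mathcal{A}$ is the age of a countable graph with $\PP(n,n-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
If (2) holds, then $\mathcal{A}$ is the age of a cellular graph. A finite subgraph is determined up to isomorphism by its intersection with the kernel and by its number of pieces of each of the finitely many subshapes. This gives (1).

If (1) holds, then $\mathcal{A}$ is the age of a cellular graph $G$ by Pouzet's theorem. Choose $X \subseteq V$ which contains the kernel and has infinitely many pieces of each subshape. Then $X$ contains a copy of $G$, so its age is $\mathcal{A}$. By Lemma \ref{lem:pieces}, $X$ is a closed cellular graph. By Proposition \ref{prop:cellular}, it has $\PP(n,n-1)$ for every $n$ greater than its weight.
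\end{proof}

\end{document}
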